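\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{The number of Hurwitz genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the number of genera $g\le x$ for which Hurwitz's bound $84(g-1)$ is attained is asymptotic to $c\,x^{1/3}(\log x)^{-\delta}$, where $\delta=1/2-2^{1/3}/3$. The exponent $1/3$ was found by Larsen. We also obtain asymptotic formulas for the number of orders of finite quotients of many other finitely generated groups, and for the number of orders of cubic symmetric graphs.
\end{abstract}

\maketitle

\section{Introduction}

A compact Riemann surface of genus $g\ge 2$ has at most $84(g-1)$ automorphisms \cite{Hur}. If equality holds, the surface is called a Hurwitz surface, its automorphism group a Hurwitz group, and $g$ a Hurwitz genus. The first Hurwitz genera are $3$, $7$, $14$, $17$, $118$, $129$, $146$. Let $H(x)$ be the number of Hurwitz genera $g\le x$.

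\begin{theorem}\label{thm1}
There is a constant $c_1>0$ such that, as $x\to\infty$,
$$
H(x)\sim \frac{c_1\,x^{1/3}}{(\log x)^{\delta}},\qquad
\delta=\frac12-\frac{2^{1/3}}{3}=0.080026\ldots
$$
\end{theorem}

Macbeath \cite{Mac1} proved that $H(x)\to\infty$. Larsen \cite{Lar} took up the question of how often the bound is attained, and showed that the series $\sum g^{-s}$, taken over all Hurwitz genera, has abscissa of convergence $1/3$. We know of no sharper estimate in the literature. Larsen's result does not decide whether Hurwitz genera are more or less frequent than cubes. Theorem \ref{thm1} shows that they are less frequent. By partial summation, it also shows that the singularity of Larsen's series has irrational order.

\begin{corollary}\label{cor1}
As $s\to 1/3^{+}$, the sum over all Hurwitz genera satisfies
$$
\sum_{g} g^{-s}\sim \frac{c_1\,\Gamma(1-\delta)}{3}\left(s-\frac13\right)^{\delta-1}.
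$$
\end{corollary}

The Hurwitz groups are exactly the nontrivial finite quotients of the perfect group
$$
\Delta=\langle a,b \mid a^2=b^3=(ab)^7=1\rangle,
$$
see \cite{Con}. The two terms in $\delta$ come from two classical ways of enlarging such a quotient. One can adjoin a direct factor $\PSL_2(p)$, of order
$$
t(p):=p(p^2-1)/2,
$$
when $p\equiv\pm1 \pmod 7$. These primes have density $1/3$, and the denominator of $t(p)$ accounts for the factor $2^{1/3}$. If the group maps onto $\PSL_2(7)$, one can also extend it by a module of order $p^3$ when $p\equiv 1,2,4\pmod 7$, and these primes have density $1/2$. We will show that all other ways of enlarging a Hurwitz group affect only the constant $c_1$. This constant arises as the limit of a monotone sequence, and we have not computed its value.

Let $H^*(x)$ be the number of $g\le x$ for which some Hurwitz group of order $84(g-1)$ does not map onto $\PSL_2(7)$.

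\begin{theorem}\label{thm2}
There is a constant $c_2>0$ such that, as $x\to\infty$,
$$
H^*(x)\sim \frac{c_2\,x^{1/3}}{(\log x)^{\delta+1/2}}.
$$
\end{theorem}

The Hurwitz surface with group $\PSL_2(7)$ is Klein's quartic, so the two theorems together give the following.

\begin{corollary}\label{cor2}
For all but $O\bigl(H(x)/\sqrt{\log x}\bigr)$ of the Hurwitz genera $g\le x$, every Hurwitz surface of genus $g$ is an unramified cover of Klein's quartic.
\end{corollary}

Next, we replace $\Delta$ by a finitely generated group $\Lambda$. Let $Q_\Lambda(x)$ be the number of $n\le x$ that are orders of finite quotients of $\Lambda$. If the abelianization $\Lambda/\Lambda'$ is infinite, every $n$ occurs. Otherwise $M=\Lambda'/\Lambda''$ is a finitely generated abelian group on which $\Lambda/\Lambda'$ acts. We write $\mathcal X$ for the set of characters of $\Lambda/\Lambda'$ that occur in $M\otimes\mathbb C$.

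\begin{theorem}\label{thm3}
Let $\Lambda$ be finitely generated, with $\Lambda/\Lambda'$ finite and $\mathcal X\neq\emptyset$. Let $\alpha$ be the density of the primes $p$ for which $p-1$ is divisible by the order of some $\chi\in\mathcal X$. There is a constant $c_\Lambda>0$ such that, as $x\to\infty$,
$$
Q_\Lambda(x)\sim \frac{c_\Lambda\, x}{(\log x)^{1-\alpha}}.
$$
\end{theorem}

When $\mathcal X=\emptyset$, the proof gives $Q_\Lambda(x)\ll x^{1/2+\varepsilon}$, in agreement with \cite{Lar}, where the abscissa of convergence is determined for every $\Lambda$. Young \cite{You} studied the natural density of the set of quotient orders for triangle groups. Conder, Verret and Young \cite{CVY} showed that, for every finitely generated group, this density is $0$, $1/2$ or $1$. Theorem \ref{thm3} supplies the rate of decay in cases where it is $0$, such as the following.

\begin{corollary}\label{cor3}
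The number of $n\le x$ that are indices of normal subgroups of the modular group $\PSL_2(\mathbb Z)$ is asymptotic to $c_3\,x/\sqrt{\log x}$, for some $c_3>0$. The number of $n\le x$ for which there is a connected arc-transitive cubic graph on $n$ vertices is asymptotic to $3c_3\,x/\sqrt{\log x}$.
\end{corollary}

As in \cite{Lar}, we count orders by way of composition factors. To reach an asymptotic formula, we show that the factors of the most common types can be removed from a group, and replaced by others, independently of the rest of the group. What remains after their removal, the core, has its order in a thin set. The classification of finite simple groups is used only in Lemma \ref{lemtypes}.

\section{The sets $\mathcal U(S)$}

Let $P^+(n)$ denote the largest prime factor of $n$, with $P^+(1)=1$. Fix an integer $k\ge1$ and a real number $\beta>0$. For each prime $p$, let $\mathcal W_p$ be a set of at most two positive integers, possibly empty. We assume that every $w\in\mathcal W_p$ satisfies $P^+(w)=p$ and $w\asymp p^k$, that distinct members of $\mathcal W_p$ have distinct $p$-adic valuations, and that
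\begin{equation}\label{Wcount}
\sum_p \bigl|\mathcal W_p\cap[1,X^k]\bigr|=\frac{\beta X}{\log X}+O\left(\frac{X}{\log^2X}\right)\qquad (X\ge2).
\end{equation}
For a finite set $S$ of primes, let $\mathcal U(S)$ be the set of all products $\prod_{p\in T}w_p$, where $T$ is a finite set of primes disjoint from $S$ and $w_p\in\mathcal W_p$. Put
$$
U_S(x)=|\mathcal U(S)\cap[1,x]|,\qquad R(x)=x^{1/k}(\log 2x)^{\beta-1}.
$$
A set of positive integers is called negligible if its counting function is $o(R(x))$.

\begin{lemma}\label{lemunique}
Let $y\ge1$. A positive integer $n$ has at most one representation $n=d\prod_{p\in T}w_p$ with $P^+(d)\le y$, $T\subset(y,\infty)$ and $w_p\in\mathcal W_p$.
\end{lemma}

\begin{proof}
If $P^+(n)\le y$, then $T$ is empty. Otherwise $p=P^+(n)$ is the largest member of $T$, and $w_p$ has the same $p$-adic valuation as $n$. This determines $w_p$, and we continue with $n/w_p$.
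\end{proof}

The proof of the next lemma follows the method of Wirsing \cite{Wir}.

\begin{lemma}\label{lemU}
For each finite set $S$ of primes there is a constant $\kappa_S>0$ such that $U_S(x)\sim\kappa_S R(x)$.
\end{lemma}

\begin{proof}
Let $q$ run through the numbers $w^{1/k}$, where $w\in\mathcal W_p$ and $p\notin S$. We say that $q$ lies over $p$, and note that $q\asymp p$. Let $h$ run through the numbers $u^{1/k}$, where $u\in\mathcal U(S)$. By Lemma \ref{lemunique} with $y=1$, each $h$ is in exactly one way a product of numbers $q$ lying over distinct primes. From \eqref{Wcount} and partial summation,
$$
\sum_{q\le X}\log q\sim\beta X,\qquad
\sum_q q^{-s}=\beta\log\frac1{s-1}+\mathrm{const}+o(1)\quad(s\to1^+).
$$
The Euler product now shows that $\sum_h h^{-s}\sim\kappa(s-1)^{-\beta}$ for some $\kappa>0$. Karamata's Tauberian theorem \cite[Ch.~II.7]{Ten} gives
\begin{equation}\label{Masymp}
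L(X):=\sum_{h\le X}\frac1h\sim\frac{\kappa(\log X)^\beta}{\Gamma(\beta+1)}.
\end{equation}
Writing $\log h$ as a sum of terms $\log q$, we get
$$
\sum_{h\le X}\log h=\sum_{h\le X}\ \sum_{q\le X/h}\log q-E,
$$
where $E$ is the contribution from pairs $(h,q)$ such that $h=q'h'$, with $q'$ and $q$ lying over the same prime. That prime is $O(\sqrt{X/h'})$, so
$$
E\ll\sum_{h'\le X}(X/h')^{1/2}\log(2X/h').
$$
It follows that
$$
\sum_{h\le X}\log h=\sum_{h\le X}\frac Xh\Bigl(\beta+O\bigl(\eta(X/h)\bigr)\Bigr),
$$
where $\eta$ is bounded and $\eta(Y)\to0$ as $Y\to\infty$. For fixed $Y$ we have $L(X)-L(X/Y)=o(L(X))$, by \eqref{Masymp}. Hence the last sum is asymptotic to $\beta XL(X)$. By partial summation, the number of $h\le X$ is asymptotic to $\kappa X(\log X)^{\beta-1}/\Gamma(\beta)$. Take $X=x^{1/k}$.
\end{proof}

\begin{lemma}\label{lemunion}
Let $\mathcal C$ be a nonempty set of pairs $(m,S)$, where $m$ is a positive integer and $S$ is a set of primes dividing $m$. Assume that $\sum_{(m,S)\in\mathcal C}m^{-\sigma}<\infty$ for some $\sigma<1/k$, and let
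$$
\mathcal N=\bigcup_{(m,S)\in\mathcal C}m\,\mathcal U(S).
$$
\begin{enumerate}
\item[(i)] We have $|\mathcal N\cap[1,x]|\ll R(x)$.
\item[(ii)] Let $\mathcal Q\subset\mathbb N$. Assume that $\mathcal Q\setminus\mathcal N$ is negligible, and that $m\,\mathcal U(S)\setminus\mathcal Q$ is negligible for each fixed $(m,S)\in\mathcal C$. Then $|\mathcal Q\cap[1,x]|\sim cR(x)$ for some $c>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $m\le x$ we have $1\le\log(2x)/\log(2x/m)\ll\log 2m$. Lemma \ref{lemU} therefore yields, uniformly in $m$ and $S$,
\begin{equation}\label{tail}
U_S(x/m)\le U_\emptyset(x/m)\ll R(x/m)\ll m^{-\sigma}R(x).
\end{equation}
This proves (i).

Let $\mathcal N_y$ be the union of the sets $m\,\mathcal U(S)$ with $(m,S)\in\mathcal C$ and $m\le y$. Let $\mathcal D_y$ be the finite set of $d\in\mathcal N_y$ with $P^+(d)\le y$, and let $S_y$ be the set of primes up to $y$. Since $m\le y$ implies $S\subset S_y$, the members of $\mathcal N_y$ are exactly the products $du$ with $d\in\mathcal D_y$ and $u\in\mathcal U(S_y)$. By Lemmas \ref{lemunique} and \ref{lemU},
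$$
|\mathcal N_y\cap[1,x]|=\sum_{d\in\mathcal D_y}U_{S_y}(x/d)=\bigl(c(y)+o(1)\bigr)R(x),
$$
where
$$
c(y)=\kappa_{S_y}\sum_{d\in\mathcal D_y}d^{-1/k}.
$$
The sets $\mathcal N_y$ increase with $y$, so $c(y)$ is non-decreasing. It is bounded by (i), and positive for large $y$. Thus $c(y)$ tends to a limit $c>0$. By \eqref{tail} and the assumptions on $\mathcal Q$, every limit point of $|\mathcal Q\cap[1,x]|/R(x)$ is equal to
$$
c(y)+O\Biggl(\sum_{(m,S)\in\mathcal C,\ m>y}m^{-\sigma}\Biggr).
$$
Letting $y\to\infty$ proves (ii).
\end{proof}

\section{The core of a Hurwitz group}\label{seccore}

Define the sets of primes
$$
\mathcal A=\{p>7: p\equiv\pm1\ (\mathrm{mod}\ 7)\},\qquad
\mathcal B=\{p>7: p\equiv1,2,4\ (\mathrm{mod}\ 7)\}.
$$
A prime $p>7$ lies in $\mathcal B$ if and only if $-7$ is a square modulo $p$. For disjoint finite sets $A\subset\mathcal A$ and $B\subset\mathcal B$, let
$$
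u(A,B)=\prod_{p\in A}t(p)\prod_{p\in B}p^3 .
$$

We need three known results. The first is due to Macbeath \cite{Mac2}. The second is contained in the list of subgroups of $\PSL_3(p)$ given by Mitchell \cite{Mit} and Bloom \cite{Blo}. For the third, see \cite[Ch.~X, \S13]{HB}.

\begin{lemma}\label{lemknown}
\begin{enumerate}
\item[(i)] For a prime $p>7$, the group $\PSL_2(p)$ is a Hurwitz group if and only if $p\in\mathcal A$. There is exactly one normal subgroup $K$ of $\Delta$ with $\Delta/K\cong\PSL_2(7)$.
\item[(ii)] For a prime $p>7$, a perfect subgroup of $\SL_3(p)$ that acts irreducibly on $\mathbb F_p^3$ is isomorphic to $\SL_3(p)$, $\PSL_2(p)$, $\PSL_2(7)$, $\mathrm{Alt}_5$, or the triple cover of $\mathrm{Alt}_6$.
\item[(iii)] The elements of a finite group $G$ that induce an inner automorphism on every chief factor form the generalized Fitting subgroup $\mathbf F^*(G)$. This group is the central product of the Fitting subgroup $\mathbf F(G)$ and the components (subnormal quasisimple subgroups) of $G$.
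\end{enumerate}
\end{lemma}

We also recall that the Schur multiplier of $\PSL_2(p)$ has order $2$ for primes $p\ge5$. Chief factors are counted with their multiplicity in a chief series. By the Jordan--H\"older theorem, these factors, together with the action of $G$ on them, do not depend on the series.

Let $G$ be a Hurwitz group. We call a chief factor of $G$ \emph{small}, of characteristic $p$, if $p>7$ is prime and the factor is either isomorphic to $\PSL_2(p)$ or of order $p^3$. A chief factor that is neither central nor small is called \emph{large}. Let $S(G)$ be the set of characteristics of the small factors of $G$. For the trivial group, this set is empty.

\begin{lemma}\label{lemsmall}
Let $F$ be a chief factor of a Hurwitz group $G$, and let $p$ be prime.
\begin{enumerate}
\item[(i)] If $|F|$ divides $p^2$, then $F$ is central.
\item[(ii)] If $F\cong\PSL_2(p)$ and $p>7$, then $G$ induces only inner automorphisms on $F$, $G/C_G(F)\cong\PSL_2(p)$ and $p\in\mathcal A$.
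\item[(iii)] If $|F|=p^3$ and $p>7$, then $G/C_G(F)$ is isomorphic to $\SL_3(p)$, $\PSL_2(p)$ or $\PSL_2(7)$. In the last case, $p\in\mathcal B$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $J=G/C_G(F)$ is a quotient of $\Delta$, so it is perfect. If $|F|=p$ or $|F|=4$, then $\Aut F$ is solvable and $J=1$. If $|F|=p^2$ with $p$ odd, then $J\le\SL_2(p)$, and the generator $a$ acts as $\pm1$. So $J$ is abelian, and again $J=1$. This proves (i).

In (ii), $J$ is a perfect group between $\PSL_2(p)$ and $\PGL_2(p)$, and Lemma \ref{lemknown}(i) applies.

In (iii), $J$ is a Hurwitz group, so $7$ divides $|J|$. This excludes the last two groups in Lemma \ref{lemknown}(ii). If $J\cong\PSL_2(7)$, the trace of an element of order $7$ is a root of $X^2+X+2$ in $\mathbb F_p$, so $p\in\mathcal B$.
\end{proof}

\begin{lemma}\label{lemcentral}
If a Hurwitz group $G$ has a central chief factor of odd prime order $\ell$, then $\ell$ divides the order of a large factor or of a small abelian factor of $G$.
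\end{lemma}

\begin{proof}
Assume that $\ell$ divides none of these orders. Let $D$ be the intersection of the centralizers of the small nonabelian factors, with $D=G$ if there are none. By Lemma \ref{lemsmall}(ii), $G/D$ is a direct product of groups $\PSL_2(p)$, so its Schur multiplier is a $2$-group.

No small nonabelian factor lies within $D$, because $D$ centralizes all of them. Thus each chief factor of $G$ within $D$ is central or has order prime to $\ell$. It follows that $D$ has a normal $\ell$-complement $D_1$, which is normal in $G$, and that the $\ell$-group $D/D_1$ lies in the hypercenter of $G/D_1$. The hypercenter of a perfect group equals its center. Hence $G/D_1$ is a perfect central extension of $G/D$, and $D/D_1$ is a quotient of the Schur multiplier of $G/D$. Therefore $D=D_1$, and $G$ has no composition factor of order $\ell$, a contradiction.
\end{proof}

Let $\pi=\pi(G)$ be the set consisting of $2,3,5,7$ and all primes that divide $|\Aut F|$ for some large factor $F$ of $G$. By Lemma \ref{lemsmall}(i), a large factor is not cyclic, so the primes dividing its order lie in $\pi$.

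For $p>7$, let $i_p$ be the number of chief factors isomorphic to $\PSL_2(p)$. Let $p^{e_p}$ be the product of the orders of the chief factors of order $p$ or $p^3$. Define
\begin{equation}\label{ABdef}
A=\{p\notin\pi:(i_p,e_p)=(1,0)\},\qquad B=\{p\notin\pi:(i_p,e_p)=(0,3)\}.
\end{equation}

\begin{lemma}\label{lemcore}
Let $G$ be a Hurwitz group, and let $A$ and $B$ be given by \eqref{ABdef}. Then $A\subset\mathcal A$ and $B\subset\mathcal B$. There are a quotient $G_0$ of $G$ and an integer $j\ge0$ such that
$$
|G|=2^j\,|G_0|\,u(A,B),\qquad S(G_0)=S(G)\setminus(A\cup B).
$$
If $B\neq\emptyset$, then $G_0$ maps onto $\PSL_2(7)$.
\end{lemma}

\begin{proof}
Let $C$ be the intersection of the centralizers $C_G(F)$, where $F$ runs through the chief factors that are abelian or large. By Lemmas \ref{lemsmall}(ii) and \ref{lemknown}(iii), we have $C\le\mathbf F^*(G)$. Now $G/C$ is a subdirect product of the groups $G/C_G(F)$. So each composition factor of $G/\mathbf F^*(G)$ is a composition factor of one of them.

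If $F$ is central or large, $G/C_G(F)$ is a $\pi$-group. If $F$ is small of order $p^3$, we use Lemma \ref{lemsmall}(iii). Here $\PSL_2(7)$ is a $\pi$-group. If $\SL_3(p)$ occurs, then $\PSL_3(p)$ is a large factor of $G$, so $\SL_3(p)$ is a $\pi$-group as well. We conclude that
\begin{equation}\label{top}
\begin{gathered}
\text{each composition factor of $G/\mathbf F^*(G)$ is a $\pi$-group,}\\
\text{or is isomorphic to $\PSL_2(p)$ for some $p>7$ with $e_p>0$.}
\end{gathered}
\end{equation}

Let $p\in A$. Then $p\in\mathcal A$, by Lemma \ref{lemsmall}(ii). Since $p\notin\pi$, the group $\PSL_2(p)$ occurs exactly once as a composition factor of $G$. By \eqref{top}, it occurs in $\mathbf F^*(G)$. Thus $G$ has exactly one component $L_p$ with $L_p/Z(L_p)\cong\PSL_2(p)$. This component is normal in $G$, and $|Z(L_p)|\le2$.

Let $p\in B$. Then $G$ has exactly three composition factors of order $p$. By Lemma \ref{lemcentral}, they make up one chief factor of order $p^3$. By \eqref{top}, they all occur in $\mathbf F^*(G)$, and hence in $\mathbf F(G)$. Thus the Sylow $p$-subgroup $V_p$ of $\mathbf F(G)$ is a minimal normal subgroup of $G$ of order $p^3$. Since $i_p=0$ and $p\notin\pi$, Lemma \ref{lemsmall}(iii) shows that $G/C_G(V_p)\cong\PSL_2(7)$ and $p\in\mathcal B$.

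The subgroups $L_p$ $(p\in A)$ and $V_p$ $(p\in B)$ centralize each other. The center of $\prod_{p\in A}L_p$ is a $2$-group, of order $2^j$ say. Hence the normal subgroup
$$
N=\prod_{p\in A}L_p\prod_{p\in B}V_p
$$
has order $2^ju(A,B)$. The small factors within $N$ are exactly those whose characteristic lies in $A\cup B$. Put $G_0=G/N$. If $p\in B$, then $N\le C_G(V_p)$, so $G_0$ maps onto $\PSL_2(7)$.
\end{proof}

We call the group $G_0$ constructed in this proof the \emph{core} of $G$. It may be trivial. To count the orders of cores, we use the following estimates.

\begin{lemma}\label{lemtypes}
\begin{enumerate}
\item[(i)] Up to isomorphism, there are $O(y^{1/2})$ noncyclic characteristically simple groups of order at most $y$. Only $O(y^{1/4})$ of them occur as large factors of Hurwitz groups.
\item[(ii)] Fix $\tau\in(1/2,1)$, $\lambda>0$ and $\varepsilon>0$. For all finite groups $F$,
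$$
\prod_{p\,\mid\,|\Aut F|}\left(1+\lambda p^{-\tau}\right)\ll|F|^\varepsilon.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
By the classification of finite simple groups and the formulas for their orders, there are $O(y^{1/3})$ nonabelian simple groups of order at most $y$, and all but $O(y^{1/4})$ of them are of the form $\PSL_2(p)$ with $p$ prime. There are $O(y^{1/6}\log 2y)$ proper powers of such groups of order at most $y$. There are $O(y^{1/2})$ elementary abelian groups of order at most $y$ and rank at least $2$, and $O(y^{1/4})$ of rank at least $4$. With Lemma \ref{lemsmall}(i), this proves (i).

The group $F$ is generated by at most $\log|F|/\log2$ elements, so $\log|\Aut F|\ll\log^2|F|$. The product in (ii) thus has $O(\log^2|F|)$ terms, and its logarithm is $O\bigl((\log|F|)^{2-2\tau}\bigr)$. Since $2-2\tau<1$, this proves (ii).
\end{proof}

\begin{lemma}\label{lemthin}
Let $\mathcal C$ be the set of all pairs $\bigl(2^j|G_0|,S(G_0)\bigr)$, where $j\ge0$ and $G_0$ is the core of a Hurwitz group. Then
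$$
\sum_{(m,S)\in\mathcal C}m^{-3/10}<\infty.
$$
\end{lemma}

\begin{proof}
Let $G_0$ be the core of $G$, and put
$$
m_1=\prod_{F\text{ large}}|F|\prod_{p\in S(G_0)}t(p)^{i_p}p^{e_p},
$$
where $F$ runs through the large factors of $G$. The quotient $|G_0|/m_1$ is a product of orders of central factors of $G$, and none of these orders lies in $A\cup B$. By Lemma \ref{lemcentral}, every prime factor of $2^j|G_0|/m_1$ divides $2m_1$. So the pairs that belong to a given value of $m_1$ contribute at most
$$
m_1^{-3/10}\prod_{p\mid 2m_1}2\left(1-p^{-3/10}\right)^{-1}\ll m_1^{-2/7}.
$$

It remains to sum $m_1^{-2/7}$ over the possible values of $m_1$. First fix the isomorphism types of the large factors and their multiplicities. This determines $\pi$. For $p\in S(G_0)$ we have $3i_p+e_p\ge3$. If also $p\notin\pi$, then $3i_p+e_p\ge4$, because $p\notin A\cup B$. Summing over $S(G_0)$ and the exponents $i_p$, $e_p$ therefore gives a factor of at most
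$$
\prod_{p\in\pi}\left(1+O(p^{-6/7})\right)\prod_p\left(1+O(p^{-8/7})\right)
\ll\prod_{p\in\pi}\left(1+\lambda p^{-6/7}\right),
$$
for some absolute constant $\lambda$. Next we sum over the large factors. With $F$ running through all isomorphism types of large factors of Hurwitz groups, Lemma \ref{lemtypes}(ii) yields
\begin{align*}
\sum_{m_1}m_1^{-2/7}
&\ll\prod_F\Biggl(1+\sum_{\nu\ge1}|F|^{-2\nu/7}\prod_{p\,\mid\,|\Aut F|}\left(1+\lambda p^{-6/7}\right)\Biggr)\\
&\le\prod_F\left(1+O\bigl(|F|^{-0.27}\bigr)\right).
\end{align*}
The last product converges, by Lemma \ref{lemtypes}(i).
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

We begin with a near converse of Lemma \ref{lemcore}. The Hurwitz groups of order $168p^3$ that appear in the proof are well known, see Cohen \cite{Coh}.

\begin{lemma}\label{lembuild}
Let $G_0$ be a finite quotient of $\Delta$. Let $A\subset\mathcal A$ and $B\subset\mathcal B$ be finite sets, disjoint from each other and from $S(G_0)$, and let $0\le j<|A|$. Assume that $B=\emptyset$ or that $G_0$ maps onto $\PSL_2(7)$. Then there is a Hurwitz group of order $2^j|G_0|\,u(A,B)$, which maps onto $\PSL_2(7)$ only if $G_0$ does.
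\end{lemma}

\begin{proof}
For each $p\in A$, choose a surjection $\Delta\to\PSL_2(p)$. The targets are nonisomorphic simple groups, so $\Delta$ maps onto their product. Lift the images of $a$ and $b$ to $a_p,b_p\in\SL_2(p)$. Then $a_p^2=-1$, and we can choose the signs of the lifts so that $b_p^3=(a_pb_p)^7=1$. This defines a homomorphism from $\Delta$ to
$$
\widetilde G=\Bigl(\prod_{p\in A}\SL_2(p)\Bigr)\Big/\bigl\langle(-1,\ldots,-1)\bigr\rangle.
$$
It is surjective modulo the center of $\widetilde G$, and hence surjective, since $\widetilde G$ is perfect. The center has order $2^{|A|-1}$. Dividing by a suitable central subgroup, we obtain a Hurwitz group $G_1$ of order $2^ju(A,\emptyset)$.

The simple quotients of $G_1$ are the groups $\PSL_2(p)$ with $p\in A$, and none of them is a quotient of $G_0$. By Goursat's lemma, $G_0\times G_1\cong\Delta/N$ for some normal subgroup $N$. A simple quotient of $G_0\times G_1$ is a quotient of $G_0$ or of $G_1$. This settles the case $B=\emptyset$.

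Now let $G_0$ map onto $\PSL_2(7)$, so that $N\le K$ by Lemma \ref{lemknown}(i). The group $K$ is the fundamental group of Klein's quartic. The character of $\Delta/K$ on $K/K'\cong\mathbb Z^6$ is the sum of the two irreducible characters of degree $3$, whose values lie in $\mathbb Q(\sqrt{-7})$. For $p\in B$, the reduction of $K/K'$ modulo $p$ is therefore a sum of two irreducible modules of dimension $3$. Thus $\Delta$ has a normal subgroup $K_p<K$ such that $K/K_p$ is a chief factor of order $p^3$.

Since $\Delta/N$ has no chief factor of order $p^3$, we have $N\not\le K_p$. Hence $NK_p=K$, and $N\cap K_p$ has index $p^3$ in $N$. These indices are coprime for distinct $p\in B$. So $N\cap\bigcap_{p\in B}K_p$ is a normal subgroup of $\Delta$ of the required index.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\mathcal W_p$ contain $t(p)$ if $p\in\mathcal A$, and $p^3$ if $p\in\mathcal B$, and nothing else. For $p>7$ we have $P^+(t(p))=p$ and $p^2\nmid t(p)$. The inequality $t(p)\le X^3$ amounts to $p\le2^{1/3}X+O(1)$. By the prime number theorem for arithmetic progressions, \eqref{Wcount} holds with
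$$
k=3,\qquad\beta=\frac{2^{1/3}}3+\frac12=1-\delta.
$$
The members of $\mathcal U(S)$ are the numbers $u(A,B)$ with $(A\cup B)\cap S=\emptyset$.

Let $\mathcal Q$ be the set of orders of Hurwitz groups. Let $\mathcal C_1$ be the set of those pairs in Lemma \ref{lemthin} that arise from a core which maps onto $\PSL_2(7)$. It is nonempty, since $\PSL_2(7)$ is its own core. We verify the two assumptions of Lemma \ref{lemunion}(ii) for $\mathcal C_1$.

If $G$ is a Hurwitz group with $B\neq\emptyset$, Lemma \ref{lemcore} shows that $|G|\in m\,\mathcal U(S)$ for some $(m,S)\in\mathcal C_1$. To count the orders of the groups with $B=\emptyset$, we delete all the numbers $p^3$ from the sets $\mathcal W_p$, which lowers $\beta$ by $1/2$. By Lemmas \ref{lemcore}, \ref{lemthin} and \ref{lemunion}(i), these orders form a negligible set.

Now fix a pair $(m,S)=\bigl(2^j|G_0|,S(G_0)\bigr)$, where $G_0$ maps onto $\PSL_2(7)$. By Lemma \ref{lembuild}, a member $m\,u(A,B)$ of $m\,\mathcal U(S)$ lies in $\mathcal Q$ whenever $|A|>j$. Choose a prime $r>j+7$. If $|A|\le j$, then $A$ misses one of the reduced residue classes modulo $r$. Deleting $t(p)$ from $\mathcal W_p$ for all $p$ in that class lowers $\beta$ by a positive amount. Applying Lemma \ref{lemU} once for each class, we see that the numbers $m\,u(A,B)$ with $|A|\le j$ form a negligible set.

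Lemma \ref{lemunion}(ii) now gives $|\mathcal Q\cap[1,x]|\sim c\,x^{1/3}(\log x)^{-\delta}$ with $c>0$. Since $H(x)=|\mathcal Q\cap[1,84(x-1)]|$, the theorem holds with $c_1=84^{1/3}c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\mathcal W_p=\{t(p)\}$ for $p\in\mathcal A$, and $\mathcal W_p=\emptyset$ otherwise. Then \eqref{Wcount} holds with $k=3$ and $\beta=2^{1/3}/3=1/2-\delta$. Let $\mathcal Q$ be the set of orders of Hurwitz groups that do not map onto $\PSL_2(7)$. Let $\mathcal C_2$ be the set of those pairs in Lemma \ref{lemthin} that arise from the cores of these groups. It is nonempty, because $\PSL_2(13)$ is such a group.

For each of these groups, Lemma \ref{lemcore} forces $B=\emptyset$. So $\mathcal Q$ is contained in the union of the sets $m\,\mathcal U(S)$ with $(m,S)\in\mathcal C_2$. Lemma \ref{lembuild}, with the same treatment of the case $|A|\le j$ as above, shows that each set $m\,\mathcal U(S)\setminus\mathcal Q$ is negligible. The result follows from Lemma \ref{lemunion}(ii).
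\end{proof}

\section{Proof of Theorem \ref{thm3}}

Choose $p_0$ so that no prime $p>p_0$ divides $|\Lambda/\Lambda'|$ or the order of the torsion subgroup of $M$. For such $p$, the $\mathbb F_p[\Lambda/\Lambda']$-module $M/pM$ is semisimple. Its constituents over $\overline{\mathbb F}_p$ are the reductions of the characters in $\mathcal X$, and reduction does not change the kernel of a character. Consequently, for $p>p_0$,
\begin{equation}\label{onedim}
\begin{gathered}
\text{$M$ has a quotient module of order $p$ with kernel of action $L\le\Lambda$}\\
\iff\text{$L=\ker\chi$ for some $\chi\in\mathcal X$ whose order divides $p-1$.}
\end{gathered}
\end{equation}

For a finite quotient $G$ of $\Lambda$, let $\mathcal P(G)$ be the set of primes $p>p_0$ for which $p-1$ is divisible by the order of some $\chi\in\mathcal X$ that factors through $G$. The set $\mathcal P=\mathcal P(\Lambda/\Lambda')$ has density $\alpha$. There are only finitely many sets $\mathcal P(G)$. Each of them is a subset of $\mathcal P$ defined by congruence conditions, so it equals $\mathcal P$ or has density less than $\alpha$.

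\begin{lemma}\label{lemcore2}
Every finite quotient $G$ of $\Lambda$ has a quotient $G_0$ such that $|G|/|G_0|$ is a product of distinct primes of $\mathcal P(G_0)$ that do not divide $|G_0|$. These quotients can be chosen so that $\sum m^{-\sigma}<\infty$ for all $\sigma>1/2$, where $m$ runs through the distinct values of $|G_0|$.
\end{lemma}

\begin{proof}
Let $\pi$ consist of the primes up to $p_0$ and the primes that divide $|\Aut F|$ for some noncyclic chief factor $F$ of $G$. If $F$ is a cyclic chief factor, then $G/C_G(F)$ is a quotient of $\Lambda/\Lambda'$. Since $\mathbf F(G)$ is the intersection of the centralizers of all chief factors, $G/\mathbf F(G)$ is a $\pi$-group. So for $p\notin\pi$, the Sylow $p$-subgroup $V_p$ of $G$ is normal. Let $B$ be the set of $p\notin\pi$ with $|V_p|=p$, and put $G_0=G/\prod_{p\in B}V_p$.

Let $p\in B$, and let $J$ be a complement of $V_p$ in $G$. The group $G/C_J(V_p)$ is an extension of $V_p$ by a cyclic group. Its abelianization has order prime to $p$, because $p>p_0$, so its derived subgroup is the image of $V_p$. Hence $V_p$ is a quotient module of $M$. The action on $V_p$ factors through $G_0$, and \eqref{onedim} shows that $p\in\mathcal P(G_0)$.

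The number $|G_0|$ is the product of the orders of the noncyclic chief factors of $G$, a number composed of primes in $\pi$, and a squarefull number. For $1/2<\sigma<1$, we obtain
$$
\sum_m m^{-\sigma}\ll\prod_F\Biggl(1+\sum_{\nu\ge1}|F|^{-\nu\sigma}\prod_{p\,\mid\,|\Aut F|}\left(1-p^{-\sigma}\right)^{-1}\Biggr),
$$
where $F$ runs through the isomorphism types of noncyclic characteristically simple groups. The product converges, by Lemma \ref{lemtypes}.
\end{proof}

\begin{lemma}\label{lembuild2}
Let $G_0$ be a finite quotient of $\Lambda$, and let $n$ be a product of distinct primes of $\mathcal P(G_0)$ that do not divide $|G_0|$. Then $\Lambda$ has a quotient of order $n|G_0|$.
\end{lemma}

\begin{proof}
Write $G_0=\Lambda/N$ and let $p\mid n$. Choose $\chi\in\mathcal X$ of order dividing $p-1$, with $N\le\ker\chi$. By \eqref{onedim}, $\Lambda$ has a quotient $(\mathbb Z/p\mathbb Z)\rtimes(\Lambda/\Lambda')$ in which the kernel of the action is $\ker\chi/\Lambda'$. Dividing by this kernel, we obtain a normal subgroup $K_p$ of $\Lambda$ that has index $p$ in $\ker\chi$. Since $p\nmid|G_0|$, we have $N\not\le K_p$, so $N\cap K_p$ has index $p$ in $N$. Hence $N\cap\bigcap_{p\mid n}K_p$ has index $n|G_0|$ in $\Lambda$.
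\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $\mathcal W_p=\{p\}$ for $p\in\mathcal P$, and $\mathcal W_p=\emptyset$ otherwise, so that $k=1$ and $\beta=\alpha$. Let $\mathcal Q$ be the set of orders of finite quotients of $\Lambda$. To each group $G_0$ in Lemma \ref{lemcore2} we attach the pair $(|G_0|,S)$, where $S$ is the set of all primes dividing $|G_0|$. Let $\mathcal C_3$ be the set of pairs that arise from some $G_0$ with $\mathcal P(G_0)=\mathcal P$. Taking $G=G_0=\Lambda/\Lambda'$ shows that $\mathcal C_3\neq\emptyset$. By Lemma \ref{lembuild2}, we have $m\,\mathcal U(S)\subset\mathcal Q$ for all $(m,S)\in\mathcal C_3$.

Consider the groups $G$ for which $\mathcal P(G_0)$ is a given set $\mathcal P'\neq\mathcal P$. If $\mathcal P'\neq\emptyset$, their orders form a negligible set, by Lemma \ref{lemunion}(i) with $\mathcal P'$ in place of $\mathcal P$. If $\mathcal P'=\emptyset$, then $G=G_0$, and Lemma \ref{lemcore2} shows that there are $O(x^{1/2+\varepsilon})$ such orders up to $x$. The theorem now follows from Lemma \ref{lemunion}(ii).
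\end{proof}

If $\mathcal X=\emptyset$, every set $\mathcal P(G_0)$ is empty, and Lemma \ref{lemcore2} yields
\begin{equation}\label{empty}
Q_\Lambda(x)\ll x^{1/2+\varepsilon}.
\end{equation}

\section{Proof of Corollary \ref{cor3}}

When $\Lambda/\Lambda'$ is finite, restriction to $\Lambda'$ gives $H^1(\Lambda,\mathbb C_\chi)\cong\operatorname{Hom}_\Lambda(M,\mathbb C_\chi)$. Thus $\chi\in\mathcal X$ if and only if $\Lambda$ acts on $\mathbb C$ by affine maps with linear part $\chi$ and without a common fixed point.

Let $\Lambda=\PSL_2(\mathbb Z)=\langle a,b\mid a^2=b^3=1\rangle$. If $\chi(a)\neq1$ and $\chi(b)\neq1$, rotations about two distinct points give such an action. Otherwise, one of the generators acts as a translation of finite order, hence trivially, and there is a fixed point. So $\mathcal X$ consists of the two characters of order $6$, and $\alpha=1/2$. The first claim now follows from Theorem \ref{thm3}.

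If $G$ is a finite quotient of the modular group and $|G|>6$, then the images of $a$ and $b$ are nontrivial, and $a$ does not normalize $\langle b\rangle$. Joining $h\langle b\rangle$ to $ha\langle b\rangle$, for all $h\in G$, gives a connected arc-transitive cubic graph on $|G|/3$ vertices. This accounts for $(3c_3+o(1))\,x/\sqrt{\log x}$ values of $n\le x$.

Conversely, let $G$ be the automorphism group of a connected arc-transitive cubic graph on $n$ vertices, and let $e=\{v,w\}$ be an edge. Then $n=|G|/|G_v|$, and $G$ is a quotient of the amalgamated product $\Lambda=G_v*_{G_{vw}}G_e$ of the stabilizers. By Tutte's theorem \cite{Tut1,Tut2}, $|G_v|$ divides $48$. So there are finitely many possibilities for $\Lambda$, each with finite abelianization. If $G_{vw}=1$, then $\Lambda$ is the modular group, and $n=|G|/3$ has already been counted.

By \eqref{empty}, it remains to show that $\mathcal X\neq\emptyset$ implies $G_{vw}=1$. In an affine action of $\Lambda$ without a common fixed point, the finite groups $G_v$ and $G_e$ fix distinct points. Hence $G_{vw}$ acts trivially, while $G_v$ does not. Since $[G_v:G_{vw}]=3$, the group $G_{vw}$ is the kernel of the action of $G_v$. It is therefore normal in $G_v$, and fixes all three neighbors of $v$. By arc-transitivity, an automorphism that fixes two adjacent vertices fixes all of their neighbors. As the graph is connected, $G_{vw}=1$.

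\end{document}
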